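\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{nosep,leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\title{Covering the $q$-ary cube by well-separated subcubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $a\in\Z_q^n$, let $Q_a$ be the subcube of points that differ from $a$ in every coordinate. Kuang and Wang covered $\Z_3^n$ by $O((3/2)^n)$ such subcubes and asked whether $O((q/(q-1))^n)$ suffice for every $q$. Their covers can be chosen so that the centres have linear minimum distance and the covering multiplicity has bounded mean square. We prove that this is possible only for $q=3$: for every $q\ge4$, a family with these two properties misses a positive proportion of the cube. Similarly, a random cover whose one- and two-point probabilities are at most a constant multiple of those of a binomial random set of the critical density exists if and only if $q=3$. The question for arbitrary covers remains open.
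\end{abstract}

\section{Introduction}

Let $q\ge3$. The \emph{subcube with centre} $a\in\Z_q^n$ is
$Q_a=\{x\in\Z_q^n:x_i\ne a_i\text{ for all }i\}$. We call $A\subseteq\Z_q^n$ a \emph{cover} if $\bigcup_{a\in A}Q_a=\Z_q^n$, and write $f_q(n)$ for the least size of a cover. Comparing volumes, and using the greedy estimate of Johnson~\cite{Johnson}, Lov\'asz~\cite{Lovasz} and Stein~\cite{Stein}, one gets
\begin{equation}\label{eq:trivial}
\Big(\frac q{q-1}\Big)^n\le f_q(n)\le\big(1+n\ln(q-1)\big)\Big(\frac q{q-1}\Big)^n.
\end{equation}
Answering a question of Leader, Kuang and Wang~\cite{KW} showed that $f_3(n)\le2(3/2)^n-1$. They set $C_q=\sup_nf_q(n)(1-1/q)^n$ and asked what happens over larger alphabets.

\begin{problem}[Kuang and Wang]\label{prob}
Is $C_q<\infty$ for all $q\ge3$? Is $\sup_qC_q<\infty$?
\end{problem}

The second question has a quick negative answer. Adriaensen, Ihringer, Martin and Villagr\'an~\cite{AIMV} observed that $f_q(q-1)=q$, and this gives $C_q>q/e$. The first question is the substantial one. It asks whether the ternary construction reflects a general phenomenon or a special feature of three letters.

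Let $N_A(x)$ be the number of $a\in A$ with $x\in Q_a$. The \emph{overlap} of $A$ is
\[
\omega(A)=q^{-n}\sum_xN_A(x)^2=q^{-n}\sum_{a,b\in A}|Q_a\cap Q_b|.
\]
By the Cauchy--Schwarz inequality, $|A|\le\omega(A)^{1/2}(q/(q-1))^n$. So a cover of bounded overlap attains the lower bound in \eqref{eq:trivial} up to a constant factor. We say that $A$ is \emph{$\eta$-separated} if its minimum Hamming distance is at least $\eta n$. Our main result shows that well-separated covers of bounded overlap exist over three letters and over no larger alphabet.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all large $n$, the cube $\Z_3^n$ has a $\frac1{20}$-separated cover of overlap at most $30$.
\item Let $q\ge4$ and $\eta,\Lambda>0$. There is $\varepsilon>0$ such that the following holds for all large $n$. If $A\subseteq\Z_q^n$ and $\omega(A)\le\Lambda$, then at least $\varepsilon q^n$ points either are uncovered or lie in $Q_a\cap Q_b$ for two distinct $a,b\in A$ at distance less than $\eta n$. In particular, if $A$ is $\eta$-separated, then at least $\varepsilon q^n$ points are uncovered.
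\end{enumerate}
\end{theorem}

No algebraic structure is assumed in (ii). It therefore excludes every analogue of the ternary construction that keeps these two properties, whatever field, group or parity argument it uses. It does not fully settle Problem~\ref{prob}, since a small cover might have unbounded overlap or many close centres.

Theorem~\ref{thm:main} also limits probabilistic constructions. Call a random set $A\subseteq\Z_q^n$ \emph{$C$-spread} if
\[
\Pr(a\in A)\le C(q-1)^{-n}\quad\text{and}\quad\Pr(a,b\in A)\le C(q-1)^{-2n}
\]
for all distinct $a,b$. Nothing is required of three or more centres.

\begin{corollary}\label{cor:spread}
Let $q\ge3$. There is a constant $C$ such that $C$-spread random covers of $\Z_q^n$ exist for infinitely many $n$ if and only if $q=3$.
\end{corollary}

Covers are the total dominating sets of the direct power $K_q^{\times n}$. They are called skirting sets in~\cite{AIMV}, where they are motivated by work of Alon, Ben-Eliezer, Shangguan and Tamo~\cite{ABST} on hat guessing. They are also coverings of a group by translates, as studied by Bollob\'as, Janson and Riordan~\cite{BJR}. A construction closely related to that of~\cite{KW}, phrased through self-dual subspaces of $(\mathbb F_2^2)^n$, appears in Barnes and Jaffe~\cite{BJ}. For fixed $q\ge4$, the earlier lower bounds that we know improve on \eqref{eq:trivial} only by a constant factor.

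We now outline the proof of (ii). In Section~\ref{sec:stat}, a sequence of counterexamples is replaced by a random cover of an infinite cube whose law is invariant under the symmetries of that cube. Invariant laws of this kind go back to Aldous; see Austin~\cite{Austin}. In Section~\ref{sec:control}, separation is used to show that a letter of a centre can be changed while the centres avoiding a given letter in another coordinate stay fixed. In Section~\ref{sec:switch}, two such modifications are combined into a smaller one, in analogy with the classical use of commutators to find permutations of small support (see~\cite{DM}). The basic contraction factor is $2/(q-1)$, which is less than $1$ exactly when $q\ge4$. Iterating, we move one centre while disturbing almost none of its neighbours. Section~\ref{sec:lower} shows that this leaves a point uncovered.

\section{Stationary configurations}\label{sec:stat}

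Except in Section~\ref{sec:upper}, we assume that $q\ge4$ and put $\delta=1/(q-1)\le1/3$.

Let $K$ be a countably infinite set of coordinates. A \emph{configuration} on $K$ is a set of words $Y\subseteq\Z_q^K$ such that every word has finitely many zeros and, for each finite $I\subset K$, only finitely many words have all their zeros in $I$. For a finitely supported $y\in\Z_q^K$, let $N_y(Y)$ be the number of words of $Y$ that differ from $y$ in every coordinate. A word with no zeros is a \emph{root}, and $N(Y)=N_0(Y)$ is the number of roots.

For $L\subseteq K$, let $Y_L$ be the multiset of restrictions to $L$ of the words that have no zero outside $L$. For finite $L$ we call $Y_L$ a \emph{window}. The windows determine $Y$ and generate the standard Borel structure that we use. For $i\in K$ and $c\in\Z_q$, the \emph{class} $Y[i=c]$ and the \emph{section} $Y[i\ne c]$ consist of the restrictions to $K\setminus\{i\}$ of the words with $a_i=c$ and with $a_i\ne c$, respectively.

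A finite tuple $Z$ of random configurations on $K$ is \emph{stationary} if $\E N(Y)^2<\infty$ for each member $Y$, and the joint law is invariant under transposing two coordinates and under permuting the letters in one coordinate. Some members may have finitely many extra coordinates. We then say that $Z$ is \emph{stationary in $K$} if it becomes stationary after these members are split into their classes with respect to the extra coordinates. The results below are applied to such tuples class by class.

Let $Z$ be stationary and let $L\subseteq K$ be a fixed infinite set. Comparing windows shows that $Z_L$ has the same law as $Z$ under any bijection from $L$ to $K$. Moreover,
\begin{equation}\label{eq:inj}
\text{almost surely, distinct words occurring in $Z$ have distinct restrictions to $L$.}
\end{equation}
Indeed, the measure that counts pairs of distinct roots is finite and exchangeable. By de Finetti's theorem, the nonempty set of coordinates where such a pair differs almost always meets $L$. Any two words can be made roots by permuting letters in finitely many coordinates, so \eqref{eq:inj} follows. In particular, the roots of $Y$ and of $Y[i\ne0]$ correspond bijectively. We use the same symbol for a root and its restrictions.

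\begin{lemma}\label{lem:limit}
Suppose that Theorem~\ref{thm:main}(ii) fails for some $q,\eta,\Lambda$. Then there is a stationary configuration $X$ on $\mathbb N$ with $N(X)\ge1$ almost surely and with the following property. For each fixed infinite $J\subseteq\mathbb N$, almost surely any two distinct words of $X$ differ on a subset of $J$ of lower density at least $\eta/2$ in $J$.
\end{lemma}

\begin{proof}
There are sets $A\subseteq\Z_q^n$, with $n\to\infty$, that have overlap at most $\Lambda$ and only $o(q^n)$ points of the two kinds in the theorem. Permute the coordinates, and the letters in each coordinate, uniformly and independently at random. Let $W_k$ be the window of the resulting set on $\{1,\dots,k\}$. Since $|W_k|\le\sum_{y\in\Z_q^k}N_A(y,0)$, we have $\E|W_k|^2\le q^{2k}\Lambda$. Along a subsequence, the $W_k$ therefore converge jointly in distribution.

In the limit, $W_k$ is still the section $W_{k+1}[k+1\ne0]$, counted with multiplicity. So the limits are the windows of a random multiset $X$ of infinite words. Its law has the required invariance, $\E N(X)^2\le\Lambda$ by Fatou's lemma, and $N(X)\ge1$ almost surely.

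In the finite model, with probability $1-o(1)$ any two roots are at distance at least $\eta n$. Being a root does not depend on the order of the coordinates. Hoeffding's inequality for sampling without replacement thus shows that, in the limit, the probability that some two roots differ in fewer than $\eta k/2$ of the first $k$ elements of $J$ is at most $\Lambda e^{-\eta^2k/2}$. The Borel--Cantelli lemma proves the density statement for roots, and permuting letters extends it to all words. In particular, $X$ has no repeated word.
\end{proof}

From now on $X$ is fixed, and we use copies of it on other countably infinite coordinate sets. Let $m\ge1$ be the least integer with $\Pr(N(X)=m)>0$. By invariance, almost surely $N_y(X)\ge m$ for every finitely supported $y$.

The next lemma is an instance of a standard principle in the theory of exchangeability; see Kallenberg~\cite[Lemma~1.3]{Kallenberg}.

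\begin{lemma}\label{lem:indep}
Let $G$ and $H$ be tuples such that $(G,H)$ is stationary in $K$, and let $L\subseteq K$ be infinite. Then $H_L$ and $G$ are conditionally independent given $G_L$. For $i\in K$ and $c\in\Z_q$, also $H[i\ne c]$ and $G$ are conditionally independent given $G[i\ne c]$.
\end{lemma}

\begin{proof}
Let $\phi$ be a bounded function of $H_I$, where $I\subset L$ is finite. A bijection from $L$ to $K$ that fixes $I$ pointwise shows that $(\phi,G_L)$ and $(\phi,G)$ have the same law. Hence $\E(\phi\mid G_L)$ and $\E(\phi\mid G)$ have the same $L^2$ norm. The first is an orthogonal projection of the second, so they are equal. Such functions $\phi$ generate the $\sigma$-algebra of $H_L$. For the last assertion, take $L=K\setminus\{i\}$ and exchange the letters $0$ and $c$ in coordinate $i$.
\end{proof}

We next measure how much of a subcube is covered by a configuration. For a word $b$ without zeros and a finite $I\subset K$, let $\Omega_I(b)$ be the set of $y$ that vanish outside $I$ and satisfy $y_j\ne b_j$ for $j\in I$. Letting $I$ increase to $K$ along a fixed enumeration, define
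\[
w(b,Y)=\lim_I\frac1{|\Omega_I(b)|}\sum_{y\in\Omega_I(b)}N_y(Y),\qquad
\pi(b,Y)=\lim_I\frac{|\{y\in\Omega_I(b):N_y(Y)=m\}|}{|\Omega_I(b)|}.
\]
We call $w(b,Y)$ the \emph{weight} of $Y$ at $b$. A word $a$ with all its zeros in $I$ contributes $(1-\delta)^{|\{j\in I:a_j\ne b_j\}|}$ to the first average. Thus weight is additive in $Y$, and forgetting one coordinate multiplies it by a factor between $1$ and $(1-\delta)^{-1}\le3/2$.

\begin{lemma}\label{lem:avg}
Let $(G,Y)$ be a stationary pair of configurations. Almost surely, for every root $b$ of $G$, both limits exist and are finite, and for all $j\in K$ and $c\ne b_j$,
\[
w(b,Y[j\ne c])=w(b,Y),\qquad\pi(b,Y[j\ne c])=\pi(b,Y).
\]
Consequently, $w(b,Y[j=c])$ takes the same value for all $c\ne b_j$.
\end{lemma}

\begin{proof}
Take $K=\mathbb N$ and write $[k]=\{1,\dots,k\}$. Consider the finite measure on triples $(G,Y,b)$ obtained by summing over the roots $b$ of $G$ and taking expectations. Let $\phi$ be $N(Y)$ or the indicator of $N(Y)=m$. It is integrable by the Cauchy--Schwarz inequality.

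Let $\Gamma_j$ cyclically permute the letters other than $b_j$ in coordinate $j$ of all words. These maps commute and preserve the measure. The average $\phi_I$ of $\phi$ over the group generated by $\{\Gamma_j:j\in I\}$ is the average over $\Omega_I(b)$ considered above. By the reverse martingale theorem, $\phi_{[k]}$ converges almost everywhere and in $L^1$ to a function $\bar\phi$ invariant under every $\Gamma_j$. The limit is a conditional expectation, so it does not depend on the enumeration.

The sequence $\phi_{[k]\setminus\{j\}}$ also converges. For $k\ge j$, transposing $j$ and $k+1$ gives
\[
\|\phi_{[k+1]\setminus\{j\}}-\phi_{[k+1]}\|_1=\|\phi_{[k]}-\phi_{[k+1]}\|_1\to0,
\]
so its limit is $\bar\phi$. This proves the identities for $c=0$, and the powers of $\Gamma_j$ give the other values of $c$. The class weights exist by the same argument on $K\setminus\{j\}$. The last assertion follows from $w(b,Y)=\sum_{c'\ne c}w(b,Y[j=c'])$, which holds for every $c\ne b_j$.
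\end{proof}

\section{Controlled coordinates}\label{sec:control}

For distinct coordinates $i,j$, let $\cF_{ij}$ be the $\sigma$-algebra generated by $X[i\ne1]$ and $X[j\ne0]$. It determines each root $b$ of $X$, except possibly for the letter $b_j$. We say that $i$ \emph{controls} $j$ at $b$, and write $i\succ j$, if $b_i=1$ and the conditional law of $b_j$ given $\cF_{ij}$ is not a point mass. Conditional probabilities concerning a root are defined by listing the roots in lexicographic order in a section on which we condition.

The relation $i\succ j$ is unchanged by permuting the nonzero letters in coordinate $j$. It is also unchanged, almost surely, when $X$ is replaced by $X_L$ for an infinite set $L$ containing $i$ and $j$. To see this, apply Lemma~\ref{lem:indep} on the coordinates other than $i,j$, with $G=(X[i\ne1],X[j\ne0])$ and $H=X$.

We first show that every coordinate with $b_i=1$ controls some others. This is the only use of separation.

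\begin{lemma}\label{lem:exist}
Let $X$ have coordinate set $K\cup\{j\}$, where $j\notin K$. Let $G=X[j\ne0]$ and $i\in K$. Almost surely, every root $b$ of $G$ with $b_i=1$ satisfies
\[
\Pr(i\succ j\text{ at }b\text{ and }b_j=1\mid G)>0.
\]
\end{lemma}

\begin{proof}
By the symmetry of the nonzero letters in coordinate $j$, it suffices to prove $\Pr(i\succ j\mid G)>0$. Suppose that this fails with positive probability.

Take a copy of $X$ on a disjoint union $L\cup I\cup J$ of three infinite sets. For $e\in I\cup J$, write $X_e=X_{L\cup\{e\}}$. By Lemma~\ref{lem:indep}, applied on the coordinates other than $e$, the $X_e$ are independent given $X_L$. They have a common conditional law $\nu$.

Exchange the letters $0$ and $1$ in coordinate $i$ in our supposition. It then says the following, for $i\in I$ and $j\in J$. On an event of positive probability determined by $X_i$, there is a word $b^i$ of $X_i$ whose only zero is at $i$, and whose extension to a word of $X$ satisfies
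\[
b^i_j=F(X_i,X_j)\quad\text{almost surely}.
\]
Here the choice of $b^i$ and the function $F$ are measurable and do not depend on $i$ or $j$.

Condition on a value of $X_L$ for which this event has positive probability. Measurable functions with values in $\Z_q$ form a separable metric space, the distance being the $\nu$-probability of disagreement. Cover this space by countably many sets of diameter less than $\eta/2$. One of them contains $F(X_i,\cdot)$, with $b^i$ defined, with positive probability. Almost surely this happens for two distinct indices $i,i'\in I$. By the law of large numbers, $b^i$ and $b^{i'}$ differ on a subset of $J$ of density less than $\eta/2$. They are distinct words, since only the first has a zero at $i$. This contradicts Lemma~\ref{lem:limit}.
\end{proof}

In general, Lemma~\ref{lem:avg} says nothing about the class that contains the root. At a controlled coordinate, this class behaves like the others.

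\begin{lemma}\label{lem:balance}
Let $(G,Y)$ be a stationary pair, where $G$ has the law of $X$. Almost surely, if $s\succ i$ at a root $b$ of $G$, then
\[
w\big(b,Y[s\ne1][i=c]\big)=\delta\,w\big(b,Y[s\ne1]\big)\qquad\text{for every }c\in\Z_q.
\]
\end{lemma}

\begin{proof}
Write $v_c$ for the left side. It is determined by $Y[s\ne1]$ and the letters of $b$ outside $\{s,i\}$. So it is measurable with respect to the $\sigma$-algebra $\cH$ generated by $G[s\ne1]$, $G[i\ne0]$ and $Y[s\ne1]$. By Lemma~\ref{lem:indep}, the conditional law of $b_i$ given $\cH$ equals its conditional law given $G[s\ne1]$ and $G[i\ne0]$. It therefore has two distinct atoms $c_1,c_2$.

By Lemma~\ref{lem:avg}, almost surely $v_c$ is constant on $c\ne b_i$. Hence it is constant on $c\ne c_1$ and on $c\ne c_2$. These two sets intersect, so all the $v_c$ are equal. Finally, $w(b,Y[s\ne1])=\sum_{c\ne0}v_c$.
\end{proof}

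\section{Switches}\label{sec:switch}

Let $j,l\notin K$ be distinct. A \emph{switch at $j$} is a triple $(R,Y,Y')$ of random configurations on $K\cup\{j,l\}$ with the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Both $Y$ and $Y'$ have the law of $X$, and $Y[l\ne0]=Y'[l\ne0]$. This common section $G$ is the \emph{ground}.
\item $Y[j\ne1]=Y'[j\ne1]$.
\item $Y\subseteq R$, the pair $(R,Y)$ is stationary in $K\cup\{j\}$, and $(R,Y,Y')$ is stationary in $K$.
\end{enumerate}
The configuration $R$ will record the words used at earlier stages.

A root $b$ of $G$ has one letter at $l$ in $Y$ and one in $Y'$. It is \emph{moved} if these letters differ. Almost surely,
\begin{equation}\label{eq:moved}
\text{if $b$ is moved, then $b_j=1$, and $j\succ l$ at $b$ in both $Y$ and $Y'$.}
\end{equation}
The first assertion follows from (S2) and \eqref{eq:inj}. For the second, $Y$ and $Y'$ share the two sections that generate $\cF_{jl}$. If the conditional law of $b_l$ were a point mass, both letters would equal its atom.

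The \emph{basic switch} is obtained by taking $R=Y=X$ and letting $Y'$ be a conditionally independent copy of $Y$ given $\cF_{jl}$. If $j\succ l$ at $b$ in $Y$, then $b$ is moved with positive conditional probability given $Y$.

For any switch, let a subscript $*$ denote the section $[j\ne0]$. Let $b$ be a root and let $s\in K$ satisfy $b_s=1$. For a configuration $D$ on $K\cup\{l\}$, put
\[
\|D\|_s=\sum_{c\in\Z_q}w\big(b,D[s\ne1][l=c]\big).
\]
The \emph{cost} of the switch at $(b,s)$ is $d+3u$, where
\[
d=\max\big(\|Y_*\setminus Y'_*\|_s,\ \|Y'_*\setminus Y_*\|_s\big),\qquad u=\|Y'_*\setminus R_*\|_s.
\]

We now build a cheaper switch. Fix $i\in K$, and let $\cH$ be the $\sigma$-algebra generated by
\[
R_*,\qquad Y_*,\qquad G[i\ne1],\qquad Y'_*[i\ne1].
\]
Let $(\widetilde G,Y'')$ have the same conditional law as $(G,Y'_*)$ given $\cH$, and be conditionally independent of the original switch. The \emph{derived switch} is
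\[
(R_*\cup Y'_*,\ Y'_*,\ Y'').
\]
It is a switch at $i$, with $K\setminus\{i\}$ in place of $K$ and with ground $G_*$. Indeed, (S1) and (S2) hold because $Y'_*[l\ne0]=Y_*[l\ne0]$ and $Y'_*[i\ne1]$ are $\cH$-measurable. Property (S3) holds because $(R_*,Y'_*)$ is stationary in $K$, and the construction commutes with the symmetries of $K\setminus\{i\}$. Note also that
\begin{equation}\label{eq:copy}
(R_*,Y_*,\widetilde G,Y'')\text{ has the same law as }(R_*,Y_*,G,Y'_*).
\end{equation}

\begin{lemma}\label{lem:step}
Almost surely, the following hold for every root $b$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the original switch moves $b$ and $i\succ j$ at $b$ in $G$, then the derived switch moves $b$ with positive conditional probability given the original switch.
\item If $s\in K\setminus\{i\}$ and $s\succ i$ at $b$ in $G_*$, then the derived cost at $(b,s)$ is at most $7/9$ times the original cost.
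\end{enumerate}
\end{lemma}

\begin{proof}
(a) We first identify the conditional law of $G$ given $\cH$. Apply Lemma~\ref{lem:indep} in $K$ to the tuple $(G,R_*,Y_*)$ and to $Y'_*$. It shows that $Y'_*[i\ne1]$ and $(G,R_*,Y_*)$ are independent given the section $[i\ne1]$ of the latter tuple. So $Y'_*[i\ne1]$ may be dropped from the conditioning.

Next apply Lemma~\ref{lem:indep} in $K\cup\{j\}$, using (S3). It shows that $(R_*,Y_*)$ and $G$ are independent given $G_*$. Hence the conditional law of $G$ given $\cH$ is its conditional law given $G[i\ne1]$ and $G[j\ne0]$.

Since $i\succ j$, with positive conditional probability the letter of $b$ at $j$ in $\widetilde G$ is not $1$. By \eqref{eq:moved} and \eqref{eq:copy}, the letter of $b$ at $l$ in $Y''$ is then the same as in $Y_*$. It therefore differs from the letter in $Y'_*$.

(b) Let $D$ be one of $Y_*\setminus Y'_*$, $Y'_*\setminus Y_*$ and $Y'_*\setminus R_*$. Let $\widetilde D$ be the same set with $Y''$ in place of $Y'_*$. By \eqref{eq:copy}, both $(G_*,D)$ and $(G_*,\widetilde D)$ are stationary in $K$. Lemma~\ref{lem:balance} gives, for every $c\in\Z_q$,
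\[
\|D[i=c]\|_s=\delta\|D\|_s,\qquad\|\widetilde D[i=c]\|_s=\delta\|\widetilde D\|_s.
\]
By \eqref{eq:inj}, taking the section $[i\ne1]$ commutes with each of these set differences. So $D[i\ne1]=\widetilde D[i\ne1]$, and summing over $c\ne1$ gives $\|\widetilde D\|_s=\|D\|_s$.

Put $P=Y'_*[i\ne0]$ and $P'=Y''[i\ne0]$. A word of $P'\setminus P$ is the restriction of some $a\in Y''\setminus Y'_*$ with $a_i\ne0$. There are two cases.

If $a_i=1$, then $a$ belongs to $Y_*\setminus Y'_*$ or to $Y''\setminus Y_*$. These words contribute at most $2\delta d$ to $\|P'\setminus P\|_s$.

If $a_i\ne1$, then $Y''[i\ne1]=Y'_*[i\ne1]$ provides a word $a'\in Y'_*$ that agrees with $a$ outside $i$. Its restriction is not in $P$, so $a'_i=0$. By \eqref{eq:inj} for the pair $(R_*,Y'')$, we have $a'\notin R_*$. Thus $a'\in Y'_*\setminus R_*$, and these words contribute at most $\delta u$.

Therefore $\|P'\setminus P\|_s\le2\delta d+\delta u$. The same argument with $Y'_*$ and $Y''$ interchanged bounds $\|P\setminus P'\|_s$.

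Finally, consider a word of $P'$ outside $(R_*\cup Y'_*)[i\ne0]$. In the first case above we now have $a\in Y''\setminus R_*$, so each case contributes at most $\delta u$. The derived cost is thus at most
\[
(2\delta d+\delta u)+3\cdot2\delta u\le\frac23d+\frac73u\le\frac79(d+3u).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:trans}
Let $i,j,l$ be distinct. Almost surely, if $i\succ j$ and $j\succ l$ at a root of $X$, then $i\succ l$ at that root.
\end{lemma}

\begin{proof}
Let $(Y,Y,Y')$ be the basic switch, where $Y=X$. Then $(Y',Y',Y)$ is also a switch, and the switch derived from it has $Y_*$ as its middle member. On the event in the statement, the root is moved by $(Y',Y',Y)$ with positive conditional probability given $Y$. By Lemma~\ref{lem:step}(a), so it is by the derived switch. In that case \eqref{eq:moved} gives $i\succ l$ in $Y_*$, and hence in $Y$. This conclusion depends only on $Y$, so it holds almost surely on the event in the statement.
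\end{proof}

A finite sequence of distinct coordinates $S=(s_1,\dots,s_r)$, possibly empty, is a \emph{chain} at $b$ if all the letters $b_{s_t}$ equal $1$ and $s_1\succ\dots\succ s_r$. By Lemma~\ref{lem:trans}, subsequences of chains are chains. By Lemma~\ref{lem:exist}, or by symmetry if $S$ is empty, a chain in $X[j\ne0]$ extends to a chain $(S,j)$ in $X$ with positive conditional probability given $X[j\ne0]$.

\begin{lemma}\label{lem:cheap}
For every integer $t\ge0$ there is a switch at $j$, with ground $G$, for which the following holds almost surely. If $S$ is a finite sequence in $K$ and $(S,j)$ is a chain at a root $b$ of $G$, then with positive conditional probability given $G$, the root $b$ is moved and the cost at $(b,s)$ is at most $9(7/9)^tw(b,G)$ for every $s\in S$.
\end{lemma}

\begin{proof}
For $t=0$, take the basic switch. It moves $b$ with positive conditional probability by Lemma~\ref{lem:exist}. By Lemma~\ref{lem:avg}, each of $Y_*$ and $Y'_*$ has weight $w(b,G)$ at the corresponding extension of $b$. Forgetting the coordinates $s$ and $l$ gives $d,u\le\frac94w(b,G)$, as required.

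Given a switch for $t$, take the derived switch at $i$. Suppose that $(S,i)$ is a chain at $b$ in its ground $G_*$. With positive conditional probability given $G_*$, the sequence $(S,i,j)$ is a chain in $G$, and then so is $(S,j)$. By induction, with positive conditional probability given $G$, the original switch moves $b$ and satisfies the cost bounds. By Lemma~\ref{lem:step}(a), the derived switch then moves $b$ with positive conditional probability. Since $s\succ i$ for every $s\in S$, Lemma~\ref{lem:step}(b) improves each cost bound by the factor $7/9$. Lastly, $w(b,G)=w(b,G_*)$ by Lemma~\ref{lem:avg}.
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and of Corollary~\ref{cor:spread} for $q=3$]
For $a\in\Z_3^n$, let $s(a),t(a)\in\mathbb F_2^n$ be the indicator vectors of the coordinates where $a$ equals $0$ and $1$, respectively. Kuang and Wang~\cite[Lemma~2.2]{KW} proved that, for the adjacency matrix $M$ of any graph on $n$ vertices, the set
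\[
A_0=\{a\in\Z_3^n:Ms(a)=t(a)\text{ over }\mathbb F_2\}
\]
is a cover. As they do, choose the graph uniformly at random.

Then $M$ is a uniformly random alternating form, and its law is invariant under changes of basis. Hence $Ms$ is uniform on a subspace of codimension one for $s\ne0$, and $(Ms,Ms')$ is uniform on a subspace of codimension three for distinct nonzero $s,s'$. A word $a\in A_0$ is determined by $s(a)$, and $s(a)=0$ gives the word $(2,\dots,2)$. For distinct words $a,b$ other than this one, we obtain
\[
\Pr(a\in A_0)\le2\cdot2^{-n},\qquad\Pr(a,b\in A_0)\le8\cdot4^{-n}.
\]

Let $A$ be a uniformly random translate of $A_0$. It is a cover, and for all distinct $a,b$,
\[
\Pr(a\in A)\le3\cdot2^{-n},\qquad\Pr(a,b\in A)\le8\cdot4^{-n}+4\cdot6^{-n}\le12\cdot4^{-n}.
\]
Thus $A$ is $12$-spread and $\E\omega(A)\le15$. The expected number of pairs in $A$ at distance less than $n/20$ is at most
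\[
12\cdot4^{-n}3^n\sum_{d\le n/20}\binom nd2^d\le12\Big(\frac34\Big)^n(40e)^{n/20}=o(1).
\]
By Markov's inequality, some outcome is $\frac1{20}$-separated and has overlap at most $30$.
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose that the statement fails, and let $X$ and $m$ be as in Section~\ref{sec:stat}. The convergence in $L^1$ in the proof of Lemma~\ref{lem:avg} gives
\[
\E\sum_{b\text{ root}}\pi(b,X)=m\Pr(N(X)=m)>0.
\]
Since weights are finite, there are $\gamma,M>0$ such that, with positive probability, some root satisfies $\pi(b,X)\ge\gamma$ and $w(b,X)\le M$. Call such a root \emph{good}. For a chain $S$ at $b$, put
\[
\beta(S)=w\big(b,\{a\in X:a_s\ne1\text{ for some }s\in S\}\big).
\]
By Lemma~\ref{lem:avg}, applied to the classes with respect to $S$, the value $\beta(S)$ is unchanged on passing to a section $[e\ne0]$ with $e\notin S$. Goodness is unchanged as well.

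Let $\beta^*\le M$ be the least number such that, almost surely, $\beta(S)\le\beta^*$ for all chains at all good roots. Choose a sequence $S$ that, with positive probability, is a chain at a good root with $\beta(S)>\beta^*-\gamma/3$. Choose $t$ with $9|S|M(7/9)^t<\gamma/2$, and take the switch of Lemma~\ref{lem:cheap}, with $S$ in $K$.

With positive probability, there is a good root $b$ of $G$ such that $\beta(S)>\beta^*-\gamma/3$, the sequence $(S,j)$ is a chain at $b$, the root $b$ is moved, and
\begin{equation}\label{eq:small}
\sum_{s\in S}\|Y'_*\setminus Y_*\|_s<\gamma/2.
\end{equation}
We show that this is impossible. Let $c\ne0$ be the letter of $b$ at $l$ in $Y'$.

By \eqref{eq:moved} and Lemma~\ref{lem:trans}, every $s\in S$ controls $l$ at $b$ in $Y'_*$. After the letters $1$ and $c$ are exchanged in coordinate $l$, the sequence $(S,l)$ is therefore a chain at a good root. This exchange is one of finitely many symmetries of the law, so $\beta(S,l)\le\beta^*$. It follows that
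\[
B=\{a\in Y'_*:a_l\ne c\text{ and }a_s=1\text{ for all }s\in S\}
\]
has weight $\beta(S,l)-\beta(S)<\gamma/3$ at the root. After coordinate $l$ is forgotten, its weight is less than $\gamma/2$.

Now put $P=Y_*[l\ne c]$ and $P'=Y'_*[l\ne c]$. Since $b$ is moved, it belongs to $P$ but not to $P'$. Lemma~\ref{lem:avg} gives $\pi(b,P)\ge\gamma$. Suppose that $y\in\Omega_I(b)$ and $N_y(P)=m$. One of these $m$ words is $b$. As $Y'_*$ has the law of $X$, we have $N_y(P')\ge m$, and so $N_y(P'\setminus P)\ge1$. Averaging over $y$ yields
\[
w(b,P'\setminus P)\ge\gamma.
\]

On the other hand, each word of $P'\setminus P$ is the restriction of a word $a\in Y'_*\setminus Y_*$ with $a_l\ne c$. Either $a\in B$, or $a_s\ne1$ for some $s\in S$. Words of the first kind contribute less than $\gamma/2$. By \eqref{eq:small}, so do words of the second kind. Hence $w(b,P'\setminus P)<\gamma$, a contradiction.
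\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spread} for $q\ge4$]
Let $A$ be a $C$-spread random cover. Then $\E\omega(A)\le2C$. For a fixed point $x$, two independent uniform words that avoid $x$ differ in each coordinate independently with probability $1-\delta\ge2/3$. So only $o((q-1)^{2n})$ pairs of such words are at distance less than $n/2$. The expected number of points lying in two subcubes of $A$ whose centres are this close is therefore $o(q^n)$. By Markov's inequality, some outcome has overlap at most $4C$ and only $o(q^n)$ such points. For large $n$ this contradicts Theorem~\ref{thm:main}(ii) with $\eta=1/2$.
\end{proof}

\section{Concluding remarks}

The two hypotheses in Theorem~\ref{thm:main}(ii) have separate roles. The bound on the overlap supplies the second moments of Section~\ref{sec:stat}, and in particular makes the weights finite. Separation supplies the controlled coordinates of Lemma~\ref{lem:exist}. We have not been able to remove either. If $C_q$ is finite for some $q\ge4$, then along any sequence of optimal covers with bounded overlap, for every $\eta>0$, a positive proportion of the points lie in two subcubes whose centres are within distance $\eta n$.

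The proof uses a limit object and gives no explicit value of $\varepsilon$ or rate of growth. We expect that the random covering bound has the right order for every $q\ge4$.

\begin{problem}
Is $f_q(n)=\Theta\big(n(q/(q-1))^n\big)$ for every fixed $q\ge4$? As a first step, does Theorem~\ref{thm:main}(ii) give unbounded overlap for all covers, that is, can its separation hypothesis be removed?
\end{problem}

\end{document}
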